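\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[Basins of Halley's and Traub's methods]{Boundedness and simple connectivity of basins for Halley's and Traub's methods: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Canela, Garijo and Jarque studied Halley's and Traub's methods for the polynomials $z(z^d-1)$, $d\geq 2$. They showed that the immediate basins of the roots are simply connected, and that the only bounded one is that of the origin under Halley's method with $d\geq 5$. We give a short proof of these results, based on the argument principle and a few explicit inequalities. It also shows that the smallest disc centred at the origin containing the bounded basin has radius $(d+1)^{-1/d}$.
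\end{abstract}

\maketitle

\section{Introduction}

A root-finding algorithm is designed to converge near a root, but deciding where to start it is a global problem. For a complex polynomial $p$, the classical algorithms iterate a rational map $R$ of the Riemann sphere for which each root $\beta$ of $p$ is an attracting fixed point. The successful initial conditions form the basins of attraction
$$
A_R(\beta)=\{z\in\C \mid R^n(z)\to\beta \text{ as } n\to\infty\},
$$
and the component $A^\star_R(\beta)$ of this open set which contains $\beta$ is called the immediate basin. We refer to \cite{Mil} for background on rational iteration.

The model case is Newton's map $N_p(z)=z-p(z)/p'(z)$. Its immediate basins are always simply connected and unbounded \cite{Prz,Shi}, and Hubbard, Schleicher and Sutherland \cite{HSS} used this to construct a small set of initial conditions from which every root is found. One would like to know whether these two properties persist for faster algorithms, such as the cubically convergent methods of Halley (see \cite{BH}) and Traub \cite{Tra},
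$$
H_p(z)=z-\frac{2p(z)p'(z)}{2p'(z)^2-p(z)p''(z)}
\qquad\text{and}\qquad
T_p(z)=N_p(z)-\frac{p(N_p(z))}{p'(z)}.
$$
For Traub's method a positive answer was conjectured in \cite{CEGJ}.

Canela, Garijo and Jarque \cite{CGJ} settled the question for the family $p_d(z)=z(z^d-1)$, whose roots are $0$ and $\alpha_k=\exp(2k\pi i/d)$, $k=0,\ldots,d-1$. Bounded immediate basins for Halley's method in this family were also found by Liu, Pal and Ponnusamy \cite{LPP}, as part of a wider study of the free critical points and the Julia sets of Halley maps. Nayak and Phogat \cite{NP} later found the same phenomenon for Chebyshev's method.

Our purpose is to give an elementary proof of the two main theorems of \cite{CGJ}. Only the explicit disc in Theorem A(d) is an addition to their statements. We write $H_d=H_{p_d}$, $T_d=T_{p_d}$ and
$$
\rho=(d+1)^{-1/d},
$$
so that the zeros of $p_d'$ are the points $\rho\alpha_k$.

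\begin{thmA}
For every $d\geq 2$, Halley's map $H_d$ has the following properties.
\begin{itemize}
\item[(a)] The immediate basin of each root of $p_d$ is simply connected.
\item[(b)] $A^\star_{H_d}(\alpha_k)$ is unbounded for $k=0,\ldots,d-1$.
\item[(c)] If $d\leq 4$, then $A^\star_{H_d}(0)$ is unbounded.
\item[(d)] If $d\geq 5$, then $A^\star_{H_d}(0)$ is bounded. In fact it lies in the disc $\{|z|<\rho\}$, and this radius is optimal.
\end{itemize}
\end{thmA}

\begin{thmB}
For every $d\geq 2$, the immediate basin of each root of $p_d$ under Traub's map $T_d$ is simply connected and unbounded.
\end{thmB}

The proof is simpler than that of \cite{CGJ} in three places.

The first is the dichotomy (c)--(d). In \cite{CGJ} it rests on simple connectivity, on locating the free critical points, and on the Riemann--Hurwitz formula. The landing of periodic rays then gives (d), and a count of the accesses to boundary fixed points gives (c). Here both parts come from comparing $|H_d(z)|$ with $|z|$. If $d^2-4d-4<0$, then $|H_d(z)|<|z|$ on the rays where $z^d<0$. If $d^2-4d-4>0$, then $|H_d(z)|\geq|z|$ on the circle $|z|=\rho$, and the immediate basin cannot cross that circle.

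The second is unboundedness for Traub's method. The sign analysis in \cite{CGJ} of all the Taylor coefficients of a factor of $T_d'$ is replaced by the mean value theorem, as in the classical proof that Newton's method converges monotonically for convex functions.

The third is simple connectivity. In \cite{CGJ} it is deduced for $H_d$ from a theorem of \cite{BFJK} on weakly repelling fixed points, and for $T_d$ from the connectivity of the Julia set. We treat both maps with one application of the argument principle. The connectivity of the two Julia sets, a further result of \cite{CGJ}, is neither used nor reproved here.

Several ingredients are borrowed. Exhausting a basin by preimages of a disc is standard (see \cite{MS,BFJK,CGJ}), and Lemma \ref{lem:count} is an elementary form of the counts of fixed points and poles used for Newton maps in \cite{RS,WYZ}. Proposition \ref{prop:real} follows \cite{CGJ}, and so does the idea of joining the fixed points of $H_d$ to infinity through the other basins. The line used in Theorem A(c) for $d=2$ appears in \cite{LPP}. The rays in Proposition \ref{prop:traub-rays} are those of \cite{CGJ}, where the case of the origin is credited to Rosado \cite{Ros}.

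Section \ref{section:prelim} contains the exhaustion and the counting lemma. Theorems A and B are proved in Sections \ref{section:A} and \ref{section:B}, which are independent of each other.

\section{Preliminaries}\label{section:prelim}

Let $R$ be a rational map of degree at least two with $R(\infty)=\infty$, and let $\beta\in\C$ be an attracting fixed point. Take an open disc $U_0$ centred at $\beta$, so small that $|R(z)-\beta|\leq c|z-\beta|$ on $\overline{U_0}$ for some $c<1$. By discarding countably many radii, we arrange that $\partial U_0$ contains no critical value of any iterate of $R$. Let $U_n$ be the component of $R^{-n}(U_0)$ containing $\beta$.

\begin{lemma}[\bf Exhaustion]\label{lem:exhaustion}
Each $U_n$ is a bounded domain whose boundary consists of finitely many disjoint analytic Jordan curves. Moreover,
$$
\overline{U_n}\subset U_{n+1},\qquad R(U_{n+1})\subset U_n,\qquad \bigcup_{n\geq0}U_n=A_R^\star(\beta).
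$$
\end{lemma}

\begin{proof}
Taking closures in the sphere, the open sets $V_n=R^{-n}(U_0)$ satisfy $\overline{V_n}\subset V_{n+1}$. Their union is $A_R(\beta)$, and none contains the fixed point $\infty$, so each is bounded. The sets $\overline{U_n}\subset V_{n+1}$ and $R(U_{n+1})\subset V_n$ are connected and contain $\beta$, which gives the two inclusions. A path in $A_R(\beta)$ starting at $\beta$ lies in some $V_n$ by compactness, and hence in $U_n$. This gives the equality. The claim on $\partial U_n$ holds because $R^n$ is locally conformal at every point of the compact set $R^{-n}(\partial U_0)$.
\end{proof}

Let $W_n$ be $U_n$ with its holes filled in, that is, the Jordan domain enclosed by the outer boundary curve of $U_n$. Since $\partial W_n\subset\overline{U_n}$, Lemma \ref{lem:exhaustion} yields
\begin{equation}\label{eq:W}
\partial W_n\subset A_R^\star(\beta)\qquad\text{and}\qquad R(\partial W_n)\subset U_n\subset W_n.
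\end{equation}
Let $m_n$ be the number of poles of $R$ in $W_n$. Poles, preimages and fixed points are always counted with multiplicity. The fixed point $\beta$ is simple, because $R'(\beta)\neq1$.

\begin{lemma}[\bf Counting]\label{lem:count}
The domains $W_n$ have the following properties.
\begin{itemize}
\item[(a)] An unbounded connected subset of $\C\setminus A_R(\beta)$ does not meet $W_n$.
\item[(b)] $R$ has exactly $m_n+1$ fixed points in $W_n$.
\item[(c)] Every $a\in\C\setminus W_n$ has exactly $m_n$ preimages in $W_n$.
\item[(d)] If $m_n=0$ for all $n$, then $A_R^\star(\beta)$ is simply connected.
\end{itemize}
\end{lemma}

\begin{proof}
A set as in (a) misses $\partial W_n$ by \eqref{eq:W} and is not contained in the bounded set $W_n$, so it misses $W_n$.

By \eqref{eq:W}, the closed curve $R|_{\partial W_n}$ can be contracted to $\beta$ within the Jordan domain $W_n$. This homotopy avoids $\partial W_n$ and $a$. Hence, as $z$ runs along $\partial W_n$, the functions $R(z)-z$ and $R(z)-a$ have the same winding numbers about $0$ as $\beta-z$ and $\beta-a$, namely $1$ and $0$. The argument principle gives (b) and (c).

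If $m_n=0$, then $R(W_n)\subset W_n$ by (c). The iterates of $R$ are thus uniformly bounded on $W_n$. They converge to $\beta$ on $U_0$, and so on all of $W_n$ by Vitali's theorem. Therefore $W_n\subset A_R^\star(\beta)$. Any closed curve in $A_R^\star(\beta)$ lies in some $U_n$ and is contractible in $W_n$. This proves (d).
\end{proof}

\section{Proof of Theorem A}\label{section:A}

In this section $A(\beta)$ and $A^\star(\beta)$ refer to $H_d$. We use the variables
$$
w=z^d\qquad\text{and}\qquad u=(d+1)w,
$$
and the constant $\kappa=d^2-4d-4$, which is negative for $d=2,3,4$ and positive for $d\geq5$.

\begin{lemma}[\bf Formulas and symmetry]\label{lem:halley}
We have $H_d(z)=zP/Q$, where
$$
P=d(d-1)w+d(d+1)w^2,\qquad Q=2+(d+1)(d-4)w+(d+1)(d+2)w^2.
$$
In particular $H_d(\infty)=\infty$ and $H_d(\alpha_kz)=\alpha_kH_d(z)$. Moreover,
\begin{equation}\label{eq:key}
Q-P=2(1-w)(1-u),\qquad Q+P=2\left[(1+u)^2+\kappa w\right],
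\end{equation}
and
\begin{equation}\label{eq:derivative}
Q^2H_d'(z)=d(d+1)\,w\,(w-1)^2\left[(d+2)u+2(d-1)\right].
\end{equation}
\end{lemma}

\begin{proof}
For $p=p_d$ we have $p=z(w-1)$, $p'=u-1$, $zp''=du$ and $z^2p'''=d(d-1)u$. Thus $2(p')^2-pp''=2(u-1)^2-du(w-1)=Q$. The identities \eqref{eq:key} are checked by expanding both sides, and the first gives $H_d=z-2pp'/Q=zP/Q$. Finally, the derivative of $Q$ with respect to $z$ is $3p'p''-pp'''$, so
$$
Q^2H_d'=Q^2-2\left((p')^2+pp''\right)Q+2pp'(3p'p''-pp''')=p^2\left(3(p'')^2-2p'p'''\right),
$$
which is \eqref{eq:derivative}.
\end{proof}

We begin with the positive real axis, which gives Theorem A(b).

\begin{proposition}\label{prop:real}
The finite fixed points of $H_d$ are $0$, $\rho\alpha_k$ and $\alpha_k$, $k=0,\ldots,d-1$. For each $k$,
$$
\alpha_k\cdot[0,\rho)\subset A^\star(0)\qquad\text{and}\qquad \alpha_k\cdot(\rho,\infty)\subset A^\star(\alpha_k).
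$$
\end{proposition}

\begin{proof}
For $w\geq0$ we have $Q\geq 2-6w+12w^2>0$. The fixed points can then be read from
\begin{equation}\label{eq:displacement}
H_d(z)-z=-2z(1-w)(1-u)/Q.
\end{equation}
By \eqref{eq:derivative}, $H_d$ is strictly increasing on $[0,\infty)$, so it maps each of the intervals $(0,\rho)$, $(\rho,1)$ and $(1,\infty)$ into itself. By \eqref{eq:displacement}, orbits decrease in the first and third intervals and increase in the second. They therefore converge to $0$ in the first and to $1$ in the other two. This is the case $k=0$, and the other cases follow by symmetry.
\end{proof}

Theorem A(a) now follows by counting fixed points.

\begin{proposition}\label{prop:halley-sc}
The immediate basin of each root of $p_d$ under $H_d$ is simply connected.
\end{proposition}

\begin{proof}
By symmetry we may assume that the root is $\beta=0$ or $\beta=1$. If $\beta=0$, every other finite fixed point lies on one of the rays $\alpha_k\cdot[\rho,\infty)$. If $\beta=1$, every other finite fixed point lies in
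$$
[0,\rho]\ \cup\ \bigcup_{k=1}^{d-1}\alpha_k\cdot[0,\infty).
$$
In both cases these sets are connected, unbounded and, by Proposition \ref{prop:real}, disjoint from $A(\beta)$. By Lemma \ref{lem:count}(a), the only fixed point in $W_n$ is $\beta$. Hence $m_n=0$ for all $n$ by Lemma \ref{lem:count}(b), and Lemma \ref{lem:count}(d) applies.
\end{proof}

It remains to prove parts (c) and (d) of Theorem A. They are decided by the sign of $\kappa$ in \eqref{eq:key}.

\begin{proposition}\label{prop:halley-unbounded}
If $d=2,3,4$, then $A^\star(0)$ is unbounded.
\end{proposition}

\begin{proof}
Here $\kappa<0$, so both expressions in \eqref{eq:key} are positive when $w<0$. This means that $|P|<Q$, and so
\begin{equation}\label{eq:contraction}
|H_d(z)|<|z|\qquad\text{whenever } z^d<0.
\end{equation}
We exhibit a closed, connected and unbounded set $L\subset\C$ containing $0$, with $H_d(L)\subset L$ and $|H_d(z)|<|z|$ on $L\setminus\{0\}$. This suffices. Indeed, the modulus is non-increasing along an orbit in $L$, so every accumulation point $z_*$ of the orbit satisfies $|H_d(z_*)|=|z_*|$ and must be $0$. Thus $L\subset A^\star(0)$.

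For $d=2,4$, take $L=e^{i\pi/d}\,\mathbb R$. On this line $z^d\leq0$ and $P/Q$ is real, so $L$ is invariant and \eqref{eq:contraction} applies.

For $d=3$, take $L=(-\infty,1/2]$. Since $1/2<\rho$, the proof of Proposition \ref{prop:real} gives $0<H_3(x)<x$ on $(0,1/2]$. In view of \eqref{eq:contraction}, we only have to check that $H_3(-t)\leq 1/2$ for $t>0$. Now
$$
H_3(-t)=\frac{t}{1+2t^3+10t^6}\cdot 3t^3(1-2t^3).
$$
The first factor lies in $(0,1)$, and the second is at most $3/8$ because $s(1-2s)\leq 1/8$ for all real $s$.
\end{proof}

\begin{proposition}\label{prop:halley-bounded}
If $d\geq5$, then $A^\star(0)$ is contained in $\Delta=\{|z|<\rho\}$, and in no smaller disc centred at $0$.
\end{proposition}

\begin{proof}
Let $|z|=\rho$, that is, $|u|=1$. Multiplying \eqref{eq:key} by $\bar u/2$ and using $\kappa>0$, we get
$$
\frac{\bar u}{2}(Q+P)=|1+u|^2+\frac{\kappa}{d+1}>0,
\qquad
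\frac{\bar u}{2}(Q-P)=(\bar u-1)+\frac{u-1}{d+1}.
$$
The last number has non-positive real part. Hence $Q+P\neq0$ and
$$
\frac{|Q|^2-|P|^2}{|Q+P|^2}=\Real\frac{Q-P}{Q+P}\leq0.
$$
So $|H_d(z)|\geq|z|$, the value $\infty$ being allowed. In other words, no point of $\partial\Delta$ is mapped into $\Delta$.

Consider the domains $U_n$ of Lemma \ref{lem:exhaustion} for $\beta=0$, with $U_0\subset\Delta$. If $U_n\subset\Delta$, then $H_d(U_{n+1})\subset\Delta$, so $U_{n+1}$ misses $\partial\Delta$. As $U_{n+1}$ is connected and contains $0$, it lies in $\Delta$. By induction, $A^\star(0)=\bigcup_n U_n\subset\Delta$. The radius is optimal because $[0,\rho)\subset A^\star(0)$.
\end{proof}

This completes the proof of Theorem A.

\section{Proof of Theorem B}\label{section:B}

From now on $A(\beta)$ and $A^\star(\beta)$ refer to $T_d$.

\begin{lemma}[\bf Formulas and symmetry]\label{lem:traub}
We have
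\begin{equation}\label{eq:traub}
T_d(z)=\frac{z}{d}\,\nu^2\left(d+1-\nu^d\right),\qquad\text{where}\quad \nu=\nu(z)=\frac{dz^d}{(d+1)z^d-1}.
\end{equation}
In particular $T_d(\alpha_kz)=\alpha_kT_d(z)$. The poles of $T_d$ are the $d$ points $\rho\alpha_k$, each of order $d+2$, and a simple pole at $\infty$. Thus $T_d$ has degree $d(d+2)+1$. The roots of $p_d$ are fixed critical points of $T_d$.
\end{lemma}

\begin{proof}
Since $N_{p_d}(z)=z\nu$,
$$
T_d(z)=z\nu-\frac{z\nu\,(z^d\nu^d-1)}{(d+1)z^d-1}=z\nu\,\frac{z^d\,(d+1-\nu^d)}{(d+1)z^d-1},
$$
which is \eqref{eq:traub}. The poles of $\nu$ are the points $\rho\alpha_k$, all simple, and $\nu(\infty)=d/(d+1)\in(0,1)$. This gives the poles of $T_d$. At a root $\beta$ of $p_d$, the function $N_{p_d}(z)-\beta$ vanishes to order at least two. Hence so do $p_d(N_{p_d}(z))$ and $T_d(z)-\beta$.
\end{proof}

\begin{proposition}\label{prop:traub-rays}
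We have $\alpha_k\cdot[1,\infty)\subset A^\star(\alpha_k)$ for every $k$, and $\omega\cdot[0,\infty)\subset A^\star(0)$ whenever $\omega^d=-1$. In particular, all these immediate basins are unbounded.
\end{proposition}

\begin{proof}
Let $f$ be a real polynomial with a real root $a$, such that $f'$ is positive and strictly increasing on $[a,\infty)$. Fix $x>a$. For $t\in(a,x]$, the mean value theorem gives $0<f(t)<f'(x)(t-a)$, that is,
$$
a<t-\frac{f(t)}{f'(x)}<t.
$$
The point $T_f(x)$ is obtained from $x$ by applying the map $t\mapsto t-f(t)/f'(x)$ twice. Hence $a<T_f(x)<x$ for all $x>a$, and every $T_f$-orbit in $[a,\infty)$ converges to $a$.

Taking $f=p_d$ and $a=1$, and using the symmetry, we get the first inclusion. For the second, take $f(t)=t^{d+1}+t$ and $a=0$. Then $p_d(\omega t)=-\omega f(t)$ and $p_d'(\omega t)=-f'(t)$, so that $T_d(\omega t)=\omega T_f(t)$.
\end{proof}

We finish the proof of Theorem B by counting preimages.

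\begin{proposition}\label{prop:traub-sc}
The immediate basin of each root of $p_d$ under $T_d$ is simply connected.
\end{proposition}

\begin{proof}
By symmetry and Lemma \ref{lem:count}(d), it is enough to show that $m_n=0$ for all $n$ when $\beta=0$ and when $\beta=1$.

Let $\beta=0$. The rotations $z\mapsto\alpha_kz$ preserve $U_0$ and commute with $T_d$, so they preserve $U_n$ and $W_n$. Thus $W_n$ contains all the finite poles or none of them, and $m_n\in\{0,d(d+2)\}$. Since $[1,\infty)\subset A(1)$, Lemma \ref{lem:count}(a) gives $1\notin W_n$. Of the $d(d+2)+1$ preimages of $1$, at least two are located at the critical point $1$ itself. Hence $m_n<d(d+2)$ by Lemma \ref{lem:count}(c), and $m_n=0$.

Let $\beta=1$, and consider the sector $S=\{z\neq0 \mid |\arg z|<\pi/d\}$. Its boundary is connected and unbounded, and lies in $A(0)$ by Proposition \ref{prop:traub-rays}. So $W_n\subset S$ by Lemma \ref{lem:count}(a). The function $\nu$ does not vanish on $S$, and it is injective there, being a M\"obius transformation of $z^d$. By \eqref{eq:traub}, the zeros of $T_d$ in $S$ are the solutions of $\nu^d=d+1$, so they are simple and there are at most $d$ of them. Lemma \ref{lem:count}(c) with $a=0$ gives $m_n\leq d$. Since every finite pole has order $d+2$, we conclude that $m_n=0$.
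\end{proof}

\begin{thebibliography}{BFJK18}

\bibitem[BFJK18]{BFJK}
K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska,
\emph{Connectivity of Julia sets of Newton maps: a unified approach},
Rev. Mat. Iberoam. \textbf{34} (2018), 1211--1228.

\bibitem[BH03]{BH}
X.~Buff and C.~Henriksen,
\emph{On K\"onig's root-finding algorithms},
Nonlinearity \textbf{16} (2003), 989--1015.

\bibitem[CEGJ23]{CEGJ}
J.~Canela, V.~Evdoridou, A.~Garijo and X.~Jarque,
\emph{On the basins of attraction of a one-dimensional family of root finding algorithms: from Newton to Traub},
Math. Z. \textbf{303} (2023), Paper No.~55.

\bibitem[CGJ25]{CGJ}
J.~Canela, A.~Garijo and X.~Jarque,
\emph{Boundedness and simple connectivity of the basins of attraction for some numerical methods},
arXiv:2507.22704 (2025).

\bibitem[HSS01]{HSS}
J.~Hubbard, D.~Schleicher and S.~Sutherland,
\emph{How to find all roots of complex polynomials by Newton's method},
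Invent. Math. \textbf{146} (2001), 1--33.

\bibitem[LPP25]{LPP}
G.~Liu, S.~Pal and S.~Ponnusamy,
\emph{On the dynamics of Halley's method},
arXiv:2508.00631 (2025).

\bibitem[Mil06]{Mil}
J.~Milnor,
\emph{Dynamics in one complex variable}, third edition,
Princeton University Press, 2006.

\bibitem[MS06]{MS}
S.~Mayer and D.~Schleicher,
\emph{Immediate and virtual basins of Newton's method for entire functions},
Ann. Inst. Fourier \textbf{56} (2006), 325--336.

\bibitem[NP26]{NP}
T.~Nayak and P.~Phogat,
\emph{Chebyshev's method applied to polynomials with rotational symmetry},
arXiv:2609.02884 (2026).

\bibitem[Prz89]{Prz}
F.~Przytycki,
\emph{Remarks on the simple connectedness of basins of sinks for iterations of rational maps},
Banach Center Publ. \textbf{23} (1989), 229--235.

\bibitem[Ros24]{Ros}
D.~Rosado Rodr\'{\i}guez,
\emph{On the basins of attraction of root-finding algorithms},
Master's thesis, Universitat de Barcelona, 2024.

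\bibitem[RS07]{RS}
J.~R\"uckert and D.~Schleicher,
\emph{On Newton's method for entire functions},
J. Lond. Math. Soc. (2) \textbf{75} (2007), 659--676.

\bibitem[Shi09]{Shi}
M.~Shishikura,
\emph{The connectivity of the Julia set and fixed points},
in Complex dynamics: families and friends, A K Peters, 2009, 257--276.

\bibitem[Tra64]{Tra}
J.~F.~Traub,
\emph{Iterative methods for the solution of equations},
Prentice-Hall, 1964.

\bibitem[WYZ18]{WYZ}
X.~Wang, Y.~Yin and J.~Zeng,
\emph{Dynamics of Newton maps},
arXiv:1805.11478 (2018).

\end{thebibliography}

\end{document}
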